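\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}
\title{A short proof of Chen's bounds for\\
automorphism groups of genus 2 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A complex surface of general type has only finitely many automorphisms, and
Xiao \cite{X2} bounded their number linearly in $K^2$ of the minimal model.
For the automorphisms that respect a pencil of curves of genus 2, the sharp
constants were found by Chen \cite{C1}. This note gives a short proof of his
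theorem.

Throughout, $S$ is a smooth complex projective surface, $C$ is a smooth
projective curve, and $f:S\to C$ is a genus 2 fibration, that is, a morphism
whose general fiber is a smooth connected curve of genus 2.

\begin{Definition}
The group $\Aut(f)$ consists of the pairs
$(\tilde\sigma,\sigma)\in\Aut(S)\times\Aut(C)$ with
$f\circ\tilde\sigma=\sigma\circ f$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 0.1]{C1}}]\label{main}
Let $f:S\to C$ be a relatively minimal genus 2 fibration on a surface of
general type.

\noindent{\rm(1)} If $K_S^2>0$, then $|\Aut(f)|\le504K_S^2$. If in addition
$f$ is not locally trivial, then $|\Aut(f)|\le288K_S^2$.

\noindent{\rm(2)} If $f$ is not locally trivial, then
\[
|\Aut(f)|\le
\begin{cases}
126K_S^2&\text{for }g(C)\ge2,\\
144K_S^2&\text{for }g(C)=1,\\
120K_S^2+960&\text{for }g(C)=0.
\end{cases}
\]
Each of these five bounds is attained.
\end{Theorem}

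The condition $K_S^2>0$ is left implicit in Chen's statement, but the
inequalities in (1) cannot hold without it. It is automatic when $S$ is
minimal. It excludes only the blown-up canonical pencils of minimal surfaces
with $K^2=1$ and $p_g=2$ \cite[\S2]{CP}, for which $K_S^2=0$. Part (2) covers
these as well; their sharp bound is 200 \cite{W,Z}.

Chen's proof starts from Horikawa's classification of singular fibers and
Xiao's singularity indices. It lists local equations of the branch curve for
each group that can act on the fibers. To reach the constant 288 it then
studies several quotient ruled surfaces. The result was extended to
hyperelliptic fibrations by Arakawa \cite{Ar} and Chen \cite{C2}. Akaike
\cite{Ak} treats cyclic covers of higher degree by localizing singularity
indices at points of a fiber, and Zhao \cite{Z} relies on Chen's local lists.

We keep Chen's plan of comparing the group acting on the fibers with the
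contribution of one singular fiber to $K^2_{S/C}$, and we use his examples.
The classification, the singularity indices, the lists of equations and the
quotient surfaces are all dispensed with. What replaces them is one
observation: in suitable coordinates the group acts on the branch points by
\emph{constant} M\"obius transformations, so of two branch points about to
collide, at least one has trivial stabilizer.

Section 1 collects standard facts, and Section 2 turns this observation into
a local estimate. The inequalities of Theorem \ref{main} follow in Section 3,
and Section 4 shows that they are attained. The separate theorems of
\cite{C1} on abelian and cyclic subgroups are not considered here.

\section{Preliminaries}

From now on $f$ is as in Theorem \ref{main}. Put $b=g(C)$,
$\omega=\omega_{S/C}$ and $V=f_*\omega$, a vector bundle of rank 2. Let $F_p$
be the fiber over $p\in C$, and let $e$ denote the topological Euler number.
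We write
\[
K^2_{S/C}=\omega^2=K_S^2-8(b-1),\qquad \chi_f=\deg V,\qquad e_p=e(F_p)+2.
\]
We use the following general facts about relatively minimal fibrations of
genus at least 2; see \cite[Chapter III, \S\S8, 11, 18]{BHPV}.
\begin{itemize}
\item The relatively minimal model is unique. The degree of $\omega$ on a
component of a fiber is nonnegative, and is zero only on $(-2)$-curves.
\item (Zariski's lemma) A divisor $Z$ supported in one fiber has $Z^2\le0$,
with equality only if it is a rational multiple of that fiber. This remains
true after blowing up.
\item One has $e_p\ge0$, and Noether's formula reads
$12\chi_f=K^2_{S/C}+\sum e_p$.
\item One has $\chi_f>0$ unless $f$ is locally trivial.
\end{itemize}

The image of $f^*V\to\omega$ is $I\otimes\omega$ for an ideal sheaf $I$ whose
zeros lie in singular fibers. Choose a composition of blow-ups
$\rho:\tilde S\to S$ such that $I\OO_{\tilde S}=\OO_{\tilde S}(-Z)$ with $Z$
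an effective divisor. Write $Z=\sum Z_p$, where $Z_p$ lies over $p$, and set
\[
h_p=2\rho^*\omega\cdot Z_p-Z_p^2,\qquad d_p=e_p+6h_p.
\]
A further blow-up replaces $Z_p$ by its pull-back. Hence these integers do
not depend on $\rho$, and they are invariant under $\Aut(f)$. They vanish
when $F_p$ is smooth. The next lemma is a form of the formulas of Horikawa
\cite{H} and Xiao \cite{X1}. In this form it has a direct proof.

\begin{Lemma}\label{formula}
We have $h_p\ge0$, with equality if and only if $f^*V\to\omega$ is surjective
along $F_p$. Moreover,
\begin{equation}\label{sum}
K^2_{S/C}=2\chi_f+\sum h_p,\qquad 5K^2_{S/C}=\sum d_p.
\end{equation}
\end{Lemma}

\begin{proof}
Both $\rho^*\omega\cdot Z_p$ and $-Z_p^2$ are nonnegative. If both vanish,
then $Z_p$ is a multiple of the fiber, and it is zero because
$\omega\cdot F_p=2$.

The line bundle $M=\rho^*\omega(-Z)$ is a quotient of $\rho^*f^*V$. It defines
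the relative canonical map $\Phi:\tilde S\to\PP(V)$, a morphism of degree 2
with $\Phi^*\OO(1)=M$. Hence $2\chi_f=M^2=K^2_{S/C}-\sum h_p$. Eliminating
$\chi_f$ by Noether's formula gives the second identity.
\end{proof}

We also need some classical facts about curves. A curve of genus $b\ge2$ has
at most $84(b-1)$ automorphisms (Hurwitz), and a curve of genus 2 has at most
48. The nontrivial finite subgroups of $\Aut(\PP^1)$ are as follows.
\begin{center}
\begin{tabular}{lcl}
Group&Order&Lengths of the non-free orbits\\ \hline
cyclic&$n$&$1,\ 1$\\
dihedral&$2n$&$2,\ n,\ n$\\
tetrahedral&12&$4,\ 4,\ 6$\\
octahedral&24&$6,\ 8,\ 12$\\
icosahedral&60&$12,\ 20,\ 30$
\end{tabular}
\end{center}

\begin{Lemma}[Oikawa \cite{O}]\label{oikawa}
If a finite group $H$ of automorphisms of a curve of genus $b\ge1$ preserves
a set of $s\ge1$ points, then $|H|\le12(b-1)+6s$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the genus of the quotient, let $k\ge1$ be the number of
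orbits in the set, and let $r_i\ge2$ be the stabilizer orders of the non-free
orbits outside it. The Riemann--Hurwitz formula gives
\[
0<\frac{2b-2+s}{|H|}=(2\gamma-2+k)+\sum\Bigl(1-\frac1{r_i}\Bigr).
\]
A positive number of this form is at least $1/2$, unless $2\gamma-2+k=-1$ and
there are exactly two $r_i$. In that case it is $1-1/r_1-1/r_2\ge1/6$.
\end{proof}

\section{The local estimate}

Let $G=\Aut(f)$, a finite group. Let $H$ be its image in $\Aut(C)$ and $K$
the kernel, so that $|G|=|K||H|$. Since $K$ acts faithfully on a general
fiber, $|K|\le48$.

\begin{Lemma}\label{local}
If $F_p$ is singular, then $d_p=10$ or $|K|\le\min(12,\,4d_p)$.
\end{Lemma}

\begin{proof}
Let $t$ be a coordinate on a small disk $\Delta$ centered at $p$. The group
$K$ acts $\OO_{C,p}$-linearly on the stalk $V_p$. By averaging, we find a
$K$-stable complex subspace complementary to $tV_p$. A basis of this subspace
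trivializes $V$ over $\Delta$, and in this basis $K$ acts by constant
matrices. Thus $K$ acts on $\PP(V)|_\Delta=\PP^1\times\Delta$ through a group
$\bar K\subset\Aut(\PP^1)$ acting on the first factor alone. As $\Phi$ has
degree 2, we have $|K|\le2|\bar K|$.

Let $X\to\PP^1\times\Delta$ be the normal double cover in the Stein
factorization of $\Phi$. For a general affine coordinate $x$ on $\PP^1$ and
$\Delta$ small enough, its equation is
\[
y^2=t^\varepsilon\varphi_t(x),\qquad\varepsilon\in\{0,1\},
\]
where $\varphi_t$ is a monic sextic with coefficients holomorphic in $t$. For
$t\ne0$ the six roots of $\varphi_t$ are distinct and are permuted by
$\bar K$. By continuity $\bar K$ also permutes the roots of $\varphi_0$,
preserving multiplicities. Let $\nu$ be the number of distinct roots of
$\varphi_0$.

\medskip
\emph{Case I: $\nu=6$.} If $\varepsilon=0$, then $X\to\Delta$ is smooth, and
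so is $F_p$ by uniqueness of the relatively minimal model. Hence
$\varepsilon=1$, and the singularities of $X$ are six ordinary double points.
The minimal resolution of $X$ has central fiber $2\Gamma+E_1+\dots+E_6$. Here
the $E_i$ are disjoint $(-2)$-curves, and $\Gamma$ is a smooth rational curve
with $\Gamma\cdot E_i=1$ and $\Gamma^2=-3$. There is no $(-1)$-curve, so this
resolution is $f^{-1}(\Delta)$, and $e_p=8+2=10$. By the canonical bundle
formula for double covers, $\omega$ is the pull-back of $\OO_{\PP^1}(1)$ over
$\Delta$. Therefore $h_p=0$ and $d_p=10$.

\medskip
\emph{Case II: $\nu<6$.} Let $a$ be a root of $\varphi_0$ of multiplicity
$m\ge2$, and let $A\subset\bar K$ be its stabilizer. Only finitely many
points of $\PP^1$ have nontrivial stabilizer in $\bar K$. Take a small
$A$-stable disk $U$ around $a$ that contains none of them, except possibly
$a$. For small $t\ne0$, exactly $m$ roots of $\varphi_t$ lie in $U$. At least
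one of them differs from $a$ and so has trivial stabilizer. Its
$\bar K$-orbit consists of roots of $\varphi_t$, and its $A$-orbit consists
of roots in $U$. Hence
\[
|\bar K|\le6,\qquad |A|\le m.
\]
The first inequality gives $|K|\le12$. By the second, $\varphi_0$ has at
least $|\bar K|/m$ roots of multiplicity $m$, so
\begin{equation}\label{roots}
6-\nu\ge(m-1)\frac{|\bar K|}{m}\ge\frac{|K|}4.
\end{equation}

It remains to show that $|K|\le4d_p$. This is clear if $h_p>0$, for then
$d_p\ge6$. If $h_p=0$, the relative canonical map is a morphism on
$f^{-1}(\Delta)$ and pulls $\OO(1)$ back to $\omega$. The induced morphism
$f^{-1}(\Delta)\to X$ therefore contracts only negative definite
configurations of $(-2)$-curves. The connected ones are trees, so
$e(F_p)\ge e(X_0)$, where $X_0$ is the central fiber of $X$. If
$\varepsilon=1$, then $e(X_0)=2$, so $d_p\ge4$ and we are done. If
$\varepsilon=0$, then $e(X_0)=4-\nu$, so $d_p\ge6-\nu$ and \eqref{roots}
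applies.
\end{proof}

Let $s$ denote the number of singular fibers of $f$.

\begin{Corollary}\label{key}
We have $s|K|\le24K^2_{S/C}$. If $|K|>12$, then $K^2_{S/C}=2s$.
\end{Corollary}

\begin{proof}
Since $|K|\le48$, both alternatives of Lemma \ref{local} give
$5|K|\le24d_p$. If $|K|>12$, only the first alternative occurs. Now sum over
the singular fibers and use \eqref{sum}.
\end{proof}

\section{Bounds of automorphism groups}

The group $H$ preserves the set of the $s$ critical values of $f$. In view of
Corollary \ref{key}, our task is to bound $|H|$ in terms of $s$.

\begin{Proposition}\label{P1}
If $b\ge2$, then $|G|\le504K_S^2$. If moreover $f$ is not locally trivial,
then $|G|\le126K_S^2$.
\end{Proposition}

\begin{proof}
By \eqref{sum} we have $K^2_{S/C}\ge0$, so
$|G|\le48\cdot84(b-1)\le504K_S^2$. If $f$ is not locally trivial, then
$K^2_{S/C}\ge2\chi_f>0$, so $s\ge1$. We average the bounds of Hurwitz and of
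Lemma \ref{oikawa} with weights $1/8$ and $7/8$ to get
$|H|\le21(b-1)+\frac{21}4s$. Hence
\[
|G|\le48\cdot21(b-1)+\tfrac{21}4\cdot24K^2_{S/C}=126K_S^2.\qedhere
\]
\end{proof}

\begin{Proposition}\label{P2}
If $b=1$, then $|G|\le144K_S^2$.
\end{Proposition}

\begin{proof}
Every rational curve on $S$ lies in a fiber, so $S$ is minimal and
$K^2_{S/C}=K_S^2>0$. Thus $s\ge1$, and Lemma \ref{oikawa} gives
$|G|\le6s|K|\le144K_S^2$.
\end{proof}

Over $\PP^1$ we need the following known fact (compare \cite{B}), which is
elementary in genus 2.

\begin{Lemma}\label{three}
If $b=0$, then $s\ge3$.
\end{Lemma}

\begin{proof}
Otherwise we may assume that $f$ is smooth over $\CC^*$. There $S$ is a
double cover of $\PP(V)$ whose branch curve is \'etale over $\CC^*$. After a
base change $t=u^n$, this curve splits into six disjoint sections. Trivialize
the $\PP^1$-bundle so that three of them are $0$, $1$ and $\infty$. The other
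three are regular functions on $\CC^*$ omitting $0$ and $1$, so they are
constant. The preimage of any further constant section is a finite \'etale
cover of $\CC^*$, hence a union of rational curves. The images of these
curves cover a dense open subset of $S$, which is impossible on a surface of
general type.
\end{proof}

\begin{Proposition}\label{P3}
If $b=0$, then $|G|\le120(K_S^2+8)$. The factor $120$ can be replaced by $24$
if $H$ is cyclic, and by $48$ if $H$ is dihedral.
\end{Proposition}

\begin{proof}
As $s\ge3$, the table in Section 1 shows that $|H|\le s$ if $H$ is cyclic,
$|H|\le2s$ if $H$ is dihedral, and $|H|\le5s$ in every case. Apply Corollary
\ref{key}, with $K^2_{S/C}=K_S^2+8$.
\end{proof}

\begin{Proposition}\label{P4}
If $b=0$ and $K_S^2>0$, then $|G|\le288K_S^2$.
\end{Proposition}

\begin{proof}
\emph{Case I: $|K|>12$.} By Corollary \ref{key} we have $K_S^2=2(s-4)$, so
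$s\ge5$. Since $|K|\le48$, it suffices to show that $|H|\le12(s-4)$. For
cyclic and dihedral groups this follows from $|H|\le2s$. For the other three
groups, of orders 12, 24 and 60, it follows from $s\ge5$, $s\ge6$ and
$s\ge12$ respectively.

\medskip
\emph{Case II: $|K|\le12$.} Suppose that $|G|>288K_S^2$, so that
$|H|>24K_S^2$. By Proposition \ref{P3}, $H$ is not cyclic. Hence it is
icosahedral or dihedral.

If $H$ is icosahedral, then $K_S^2\le2$, and $\sum d_p=5(K_S^2+8)$ is 45 or
50. The only way to write either number as a sum of the orbit lengths 12, 20,
30, 60, with repetitions allowed, is $50=20+30$. Since $d_p$ is constant on
orbits, some $d_p$ equals 1. Lemma \ref{local} gives $|K|\le4$, so
$|G|\le240$, a contradiction.

If $H$ is dihedral, then Proposition \ref{P3} forces $K_S^2=1$. By
\eqref{sum}, the number $\sum h_p=9-2\chi_f$ is odd, and it is at most 7
because $6\sum h_p\le\sum d_p=45$. So $H$ has an orbit of odd length at most
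7. But in a dihedral group of order greater than 24, every orbit has length 2
or length greater than 12. This is again a contradiction.
\end{proof}

Propositions \ref{P1}--\ref{P4} contain all the inequalities of Theorem
\ref{main}.

\section{Examples}

The surfaces below come from \cite[\S5]{C1}. We specify the line bundles
defining the double covers, so that the lifting of automorphisms can be
checked.

Take a finite group $H\subset\Aut(C)$ and a reduced $H$-invariant divisor $D$
of degree $s\ge0$ with $4(b-1)+s>0$. Suppose that $L$ is a line bundle with
$L^2\cong\OO_C(D)$ and $\sigma^*L\cong L$ for all $\sigma\in H$. Let
$Q\subset\PP^1$ be the set of vertices of an octahedron, and let $O_{24}$ be
its rotation group. The line bundle $L\boxtimes\OO(3)$ defines a double cover
of $C\times\PP^1$ branched along
\[
R=D\times\PP^1+C\times Q.
\]
Its only singularities are ordinary double points. Its minimal resolution $S$
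has a genus 2 fibration $f:S\to C$ with $s$ singular fibers. The canonical
bundle of $S$ is the pull-back of the ample bundle
$(\omega_C\otimes L)\boxtimes\OO(1)$, so $S$ is minimal and of general type.

Every element of $H\times O_{24}$ preserves $R$ and the isomorphism class of
$L\boxtimes\OO(3)$. It therefore has two lifts to the double cover, and these
extend to $S$. Thus
\[
K_S^2=8(b-1)+2s,\qquad|\Aut(f)|\ge48|H|.
\]
In each example $48|H|$ equals the upper bound of Section 3, so equality
holds. Whenever $s>0$, the fibration is not locally trivial.

\begin{Example}[the bounds $504K_S^2$ and $126K_S^2$]
Let $C$ be the Klein quartic and $H=\Aut(C)$, so that $b=3$ and
$48|H|=48\cdot168=8064$. With $D=0$ and $L=\OO_C$ we get $K_S^2=16$, and
$8064=504\cdot16$. Next let $D$ consist of the 24 flexes. They are cut out by
the Hessian sextic, so we may take $L=\OO_C(3)=\omega_C^3$. Then $K_S^2=64$,
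and $8064=126\cdot64$.
\end{Example}

\begin{Example}[the bound $144K_S^2$]
Let $(C,o)$ be the elliptic curve with $j=0$. Let $H$ be generated by the
translations of order 2 and an automorphism of order 6 fixing $o$, so that
$|H|=24$. Let $D$ be the sum of the four 2-torsion points. Since $D\sim4o$
and $2q\sim2o$ for every $q\in D$, we may take $L=\OO_C(2o)$. Then $K_S^2=8$,
and $48|H|=1152=144\cdot8$.
\end{Example}

\begin{Example}[the bounds $120K_S^2+960$ and $288K_S^2$]
Let $C=\PP^1$ and $L=\OO(s/2)$. If $H$ is icosahedral and $D$ is its orbit of
length 12, then $K_S^2=16$, and $48|H|=2880=120\cdot16+960$. If $H$ is
octahedral and $D$ is its orbit of length 6, then $K_S^2=4$, and
$48|H|=1152=288\cdot4$.
\end{Example}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{Ak} H. Akaike, Bounds for the order of automorphism groups of cyclic
covering fibrations of a ruled surface, arXiv:2011.03000.

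\bibitem{Ar} T. Arakawa, Bounds for the order of automorphism groups of
hyperelliptic fibrations, T\^ohoku Math. J. 50 (1998), 317--323.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{B} A. Beauville, Le nombre minimum de fibres singuli\`eres d'une
courbe stable sur $\PP^1$, Ast\'erisque 86 (1981), 97--108.

\bibitem{CP} F. Catanese and R. Pignatelli, Fibrations of low genus, I,
Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 1011--1049; arXiv:math/0503294.

\bibitem{C1} Z.-J. Chen, Bounds of automorphism groups of genus 2 fibrations,
T\^ohoku Math. J. 46 (1994), 499--521. Numbering refers to
arXiv:alg-geom/9301007.

\bibitem{C2} Z.-J. Chen, Best bounds of automorphism groups of hyperelliptic
fibrations, T\^ohoku Math. J. 50 (1998), 469--489.

\bibitem{H} E. Horikawa, On algebraic surfaces with pencils of curves of
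genus two, in \emph{Complex Analysis and Algebraic Geometry}, Iwanami Shoten
and Cambridge Univ. Press, 1977, 79--90.

\bibitem{O} K. Oikawa, Notes on conformal mappings of a Riemann surface onto
itself, K\=odai Math. Sem. Rep. 8 (1956), 23--30.

\bibitem{W} D. Wen, Automorphisms of minimal surfaces of general type with
$K_S^2=1$, $p_g=2$, arXiv:2101.10656.

\bibitem{X1} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux},
Lecture Notes in Math. 1137, Springer, 1985.

\bibitem{X2} G. Xiao, Bound of automorphisms of surfaces of general type, I,
Ann. of Math. 139 (1994), 51--77; II, J. Algebraic Geom. 4 (1995), 701--793.

\bibitem{Z} H. Zhao, On automorphism groups of $(1,2)$-surfaces,
arXiv:2606.25554.
\end{thebibliography}
\end{document}
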